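\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\swap}{\mathsf{F}}
\newcommand{\rn}[1]{\|#1\|_{\mathrm{R}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\law}{law}
\DeclareMathOperator{\cc}{cc}

\title{Many-Copy Bell Nonlocality of Bound Entangled States\\ from the Realignment Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

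\begin{document}
\maketitle

\begin{abstract}
We study which entangled states violate a Bell inequality when many copies are measured jointly. Recent work shows that all distillable states do, and leaves open the case of bound entangled states. We prove that every state that violates the realignment criterion is many-copy nonlocal, even if the violation appears only after local filtering of several copies. In fact, simulating $m$ copies of such a state takes $2^{\Omega(m)}$ bits of classical communication. This covers all distillable states and many standard bound entangled states.

As a consequence, the nonlocality of bound entanglement can be superactivated. For every $k$, we give a state on $\C^5\otimes\C^4$ with positive partial transpose whose $k$-th tensor power is local for all measurements, while a larger tensor power is nonlocal.

We do not decide whether all entangled states are many-copy nonlocal, but we reduce this question to an open problem about channels. We prove that some entangled state can be simulated with $O(m)$ bits of one-way communication if and only if some entanglement-annihilating channel is not entanglement breaking. Hence all entangled states are many-copy nonlocal unless a non-trivial tensor-stable positive map exists.
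\end{abstract}

\section{Introduction}

A Bell test certifies entanglement from measurement statistics alone. Alice and Bob share a state $\rho$ on a finite-dimensional space $H_A\otimes H_B$. On inputs $x$ and $y$, they apply measurements (POVMs) $\{A_{a|x}\}_a$ and $\{B_{b|y}\}_b$, which produce the \emph{behavior}
\[P(a,b|x,y)=\tr\big[\rho\,(A_{a|x}\otimes B_{b|y})\big].\]
All input and output sets are finite. A behavior is \emph{local} if it can be sampled with shared randomness and no communication. The state $\rho$ is local if all of its behaviors are.

Some entangled states are local \cite{Wer89,Bar02}. Palazuelos \cite{Pal12} discovered that a tensor power of a local state can be nonlocal, an effect called \emph{superactivation}. We say that $\rho$ is \emph{many-copy nonlocal} if $\rho^{\otimes m}$ is nonlocal for some $m$, where each party may measure all of its $m$ systems jointly. A long-standing question asks whether every entangled state has this property \cite{CABV13,BCP14}.

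Cavalcanti, Ac\'in, Brunner and V\'ertesi \cite{CABV13} proved it for every state on $\C^d\otimes\C^d$ whose overlap with a maximally entangled state exceeds $1/d$. They used the Khot--Vishnoi game \cite{KV15,BRSW12}. Two recent papers extend their result to the following:

\begin{theorem}\label{thm:distillable} (\cite{ADS26,DIM26})
Every distillable state is many-copy nonlocal.
\end{theorem}

The remaining states are the \emph{bound entangled} ones, from which no maximally entangled pair can be distilled. They include all entangled states with positive partial transpose (PPT) \cite{HHH98}. This case was raised in \cite{CABV13}, and \cite{ADS26} states it as the main open question. V\'ertesi and Brunner \cite{VB14} found a PPT state that is nonlocal with a single copy. We know of no earlier example of a local bound entangled state with a nonlocal tensor power. Tests based on the overlap with a maximally entangled state cannot provide one, because a PPT state never has a larger overlap than separable states can have.

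Our test is based on a different quantity.

\begin{definition}
Let $\{G_i\}$ and $\{H_j\}$ be Hilbert--Schmidt orthonormal bases of the Hermitian operators on $H_A$ and $H_B$. The \emph{realignment norm} $\rn{T}$ of $T=\sum_{i,j}T_{ij}\,G_i\otimes H_j$ is the sum of the singular values of the matrix $(T_{ij})$.
\end{definition}

The realignment criterion of Chen and Wu \cite{CW03} and Rudolph \cite{Rud05} says that a state $\sigma$ with $\rn{\sigma}>1$ is entangled. As shown in \cite{CW03}, it detects many PPT entangled states, including the $3\times3$ states of Horodecki \cite{Hor97} and the Tiles and Pyramid states of \cite{BDM99}. In its usual form, the criterion requires trusted measurement devices on both sides.

\subsection{A Bell test for bound entangled states via the realignment norm}

We quantify nonlocality by communication. Let $\cc(\rho)$ be the least $c$ such that every behavior of $\rho$ can be sampled exactly by a classical protocol with shared randomness and at most $c$ bits of communication in the worst case. Let $\cc^{\to}(\rho)$ be the same quantity for protocols with a single message from Alice to Bob. Both may be infinite, and each is zero exactly when $\rho$ is local.

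\begin{definition}
A state $\rho$ \emph{filters to} a state $\sigma$ with probability $p>0$ if there are linear contractions $L_A,L_B$ with $(L_A\otimes L_B)\,\rho\,(L_A\otimes L_B)^*=p\,\sigma$.
\end{definition}

Our main result is a form of the realignment criterion that needs no trusted devices.

\begin{theorem}\label{thm:main}
Suppose that $\rho$ filters with probability $p$ to a state $\sigma$ on $\C^{D_A}\otimes\C^{D_B}$. Then for every $m\geq1$,
\[\cc(\rho^{\otimes m})\;\geq\;\frac{\rn{\sigma}^{m/2}}{6}-m\log_2\frac{D_AD_B}{p}-3 .\]
In particular, a state is many-copy nonlocal whenever one of its tensor powers filters to a state with realignment norm larger than $1$.
\end{theorem}

The conclusion concerns an ordinary Bell test, with no filtering before the inputs are chosen and no discarded rounds. Theorem \ref{thm:main} contains Theorem \ref{thm:distillable} (see Section \ref{sec:norm}). It also extends to bound entangled states the exponential communication lower bound that Brassard, Cleve and Tapp \cite{BCT99} proved for maximally entangled pairs. As an application, we settle whether superactivation occurs for bound entanglement:

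\begin{theorem}\label{thm:super}
For every $k\geq1$ there is a PPT state $\rho$ on $\C^5\otimes\C^4$ such that $\rho^{\otimes k}$ is local, while $\cc(\rho^{\otimes m})\geq\frac16(5/4)^{m/2}-O_k(m)$.
\end{theorem}

The idea behind the test is as follows. Each party measures in a random basis, and we apply the usual formula for reconstructing a state from the outcomes. For the quantum behavior, this returns $\sigma$. For a local behavior, it returns an average of products $X\otimes Y$. The operators $X$ and $Y$ need not be states. However, a party can only favor a few vectors of each random basis, and a bound on complex Gaussians shows that this gives $X$ and $Y$ logarithmic Hilbert--Schmidt norm. For $m$ copies, local behaviors thus reach realignment norm $O(m^2)$, while the quantum value is $\rn{\sigma}^m$.

Theorem \ref{thm:main} does not answer the question for all entangled states. Our last result shows what a counterexample would require. A channel $\Lambda$ is \emph{entanglement annihilating} \cite{MZ10} if $\Lambda^{\otimes k}(\tau)$ is fully separable for every $k$ and every $k$-partite state $\tau$. Entanglement-breaking channels have this property, and it is open whether any other channel does \cite{MZ10,MRW16,AM23}. For $0\leq t\leq1$, define the \emph{Werner channel} on $d\times d$ matrices by
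\[W_{d,t}(X):=\frac{\tr(X)\,I-t\,X^{T}}{d-t}.\]

\begin{theorem}\label{thm:equiv}
The following are equivalent:
\begin{enumerate}
\item Some entangled state $\rho$ has $\cc^{\to}(\rho^{\otimes m})=O(m)$.
\item Some entanglement-annihilating channel is not entanglement breaking.
\item For some $d\geq2$ and $t\in(1/d,1]$, the channel $W_{d,t}$ is entanglement annihilating.
\end{enumerate}
\end{theorem}

A linear map on matrices is \emph{tensor-stable positive} if all of its tensor powers are positive. It is \emph{trivial} if it is completely positive, or becomes so after composition with the transpose.

\begin{corollary}\label{cor:tsp}
If every tensor-stable positive map is trivial, then every entangled state is many-copy nonlocal.
\end{corollary}

M\"uller-Hermes, Reeb and Wolf \cite{MRW16} showed that a non-trivial map would give bound entanglement with negative partial transpose. Such states are now known to exist (see \cite{Fai26}), but to our knowledge the question about maps remains open. The work closest to Theorem \ref{thm:equiv} is that of Pl\'avala, G\"uhne and Quintino \cite{PGQ24}. They relate entanglement annihilation to the nonlocality of a fixed set of measurements used by many parties. The new step here is to pass from two parties to many, by hiding from one party how the other groups the copies.

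\subsection{Organization}

Section \ref{sec:prelim} fixes notation. Section \ref{sec:norm} gives the basic properties of the realignment norm and constructs our PPT example. The Bell test is described in Section \ref{sec:test} and analyzed in Section \ref{sec:analysis}, where we prove Theorems \ref{thm:main} and \ref{thm:super}. Section \ref{sec:equiv} proves Theorem \ref{thm:equiv} and Corollary \ref{cor:tsp}. Three auxiliary proofs appear in Appendices \ref{ap:local} and \ref{ap:equiv}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$ and $\Herm(H)$ for the real space of Hermitian operators on $H$. The Hilbert--Schmidt norm is $\|\cdot\|_2$. The trace of a matrix is $\tr$, and the trace of a linear map on $\Herm(H)$ is $\Tr$. The swap operator on $\C^d\otimes\C^d$ is $\swap$. For vectors indexed by a finite set, $\dist$ is half the $\ell_1$ distance. Entropies use the natural logarithm.

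A classical protocol is a finite mixture of deterministic protocols. A deterministic protocol with $c$ bits partitions the input pairs into at most $2^c$ rectangles, and on each rectangle a party's output depends only on that party's input. Pad the list with empty rectangles to length $2^c$, pick one uniformly at random, and let each party answer only if its input is consistent with it. This gives the following standard fact.

\begin{fact}\label{fact:guess} (\cite{Mas02,LLR12})
If a behavior $P$ can be sampled with $c$ bits of communication, then
\[2^{-c}\,P(a,b|x,y)=\sum_\lambda w_\lambda\, f_\lambda(a|x)\,g_\lambda(b|y),\]
where $w$ is a probability vector, $f_\lambda,g_\lambda\geq0$, and $\sum_af_\lambda(a|x)\leq1$ and $\sum_bg_\lambda(b|y)\leq1$ for all $x,y,\lambda$.
\end{fact}

Every positive definite state lies in the relative interior of a small full-dimensional simplex of states. Taking a finite subcover gives:

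\begin{fact}\label{fact:polytope}
A compact set of positive definite states lies in the convex hull of finitely many states.
\end{fact}

\section{Realignment norm and a bound entangled example}\label{sec:norm}

\begin{proposition}\label{prop:norm}
The function $\rn{\cdot}$ is a norm and does not depend on the choice of bases. Moreover,
\begin{enumerate}
\item $\rn{X\otimes Y}=\|X\|_2\|Y\|_2$ for $X\in\Herm(H_A)$ and $Y\in\Herm(H_B)$.
\item $\rn{\sigma^{\otimes m}}=\rn{\sigma}^m$.
\item $\rn{\sigma}\geq D\,\langle\phi,\sigma\phi\rangle$ for a state $\sigma$ on $\C^D\otimes\C^D$, where $\phi=D^{-1/2}\sum_ie_i\otimes e_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
The trace norm of matrices is orthogonally invariant and multiplicative under Kronecker products, and the coefficient matrix of $X\otimes Y$ has rank at most one. This gives everything except item 3. For item 3, use the bases $\{G_i\}$ and $\{G_i^T\}$. Since $D\phi\phi^*=\sum_iG_i\otimes G_i^T$, the right-hand side is the trace of the coefficient matrix of $\sigma$.
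\end{proof}

Suppose that $\rho$ is distillable. Then some protocol turns some $\rho^{\otimes k}$ into a two-qubit state whose overlap with $\phi$ exceeds $1/2$. The output is a mixture of states to which $\rho^{\otimes k}$ filters, and one of these has realignment norm larger than $1$ by item 3. So Theorem \ref{thm:main} implies Theorem \ref{thm:distillable}.

We next describe a PPT state of the type studied by Benatti, Floreanini and Piani \cite{BFP04}. For $u=(x,z)\in\Z_2^2\times\Z_2^2$, let $P_u$ be the Hermitian two-qubit Pauli operator proportional to $X^xZ^z$. Let $M=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$ and
\[\beta:=\frac1{16}\Big(I-\frac13\sum_{u\neq0}(-1)^{x^TMz}\,P_u\otimes P_u^T\Big),\qquad \sigma_0:=\frac45\,\beta+\frac15\cdot\frac{I}{16}.\]

\begin{proposition}\label{prop:example}
The operators $\beta$ and $\sigma_0$ are PPT states with maximally mixed marginals. They satisfy $\rn{\beta}=3/2$ and $\rn{\sigma_0}=5/4$.
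\end{proposition}

\begin{proof}
Since $P_u^T=\overline{P_u}$, the map $u\mapsto P_u\otimes P_u^T$ is a representation of $\Z_2^4$. Its joint eigenvalues are characters $(-1)^{s\cdot x+s'\cdot z}$. As $M$ is invertible over $\Z_2$, summing over $x$ first gives
\[\sum_{x,z}(-1)^{x^TMz+s\cdot x+s'\cdot z}=\pm4.\]
Every eigenvalue of $\beta$ is therefore $\frac1{16}\big(1-\frac13(\pm4-1)\big)\in\{0,\frac16\}$. Since $P_u^T=(-1)^{x\cdot z}P_u$, partial transposition replaces $M$ by $M+I$, which is also invertible. So $\beta$ is PPT. Its trace and marginals follow from $\tr P_u=0$ for $u\neq0$. The same properties pass to $\sigma_0$.

In the bases $\{P_u/2\}$ and $\{P_u^T/2\}$, both coefficient matrices are diagonal with first entry $1/4$. The other $15$ diagonal entries are $\pm1/12$ for $\beta$ and $\pm1/15$ for $\sigma_0$.
\end{proof}

To obtain a local state, we erase Alice's system with high probability. Write $\C^5=\C^4\oplus\C e$ for a unit vector $e$, and let
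\[\rho_\eta:=\eta\,\sigma_0+(1-\eta)\,ee^*\otimes I/4 .\]
Noise combined with heavy loss is known to give local models \cite{SGUB23}, including for a fixed number of copies \cite{DIM26}. Appendix \ref{ap:local} contains a direct proof of the case that we need.

\begin{proposition}\label{prop:local}
For every $k$ there is an $\eta>0$ such that $\rho_\eta^{\otimes k}$ is local.
\end{proposition}

\section{A Bell test that reconstructs a state}\label{sec:test}

The test has two ingredients: a finite set of bases that behaves like a uniformly random basis, and an unbiased estimator of the measured state.

\subsection*{Random bases}

Fix a dimension $D$ and an even integer $q\geq2$. A \emph{$q$-design of bases} is a probability distribution $\mu$ on finitely many orthonormal bases $\{u_{x,a}\}_{a\in[D]}$ of $\C^D$ such that
\[\E_{x\sim\mu,\,a\in[D]}\;(u_{x,a}u_{x,a}^*)^{\otimes q}=\E_u\,(uu^*)^{\otimes q}.\]
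Here $a$ is uniform and $u$ is a uniformly random unit vector. Such designs exist by Carath\'eodory's theorem, because the right-hand side is the average of $\frac1D\sum_a(u_au_a^*)^{\otimes q}$ over the compact set of all orthonormal bases. Taking partial traces shows that the lower moments agree as well.

\subsection*{State estimator}

For a unit vector $u\in\C^D$, let
\[\widehat u:=(D+1)\,uu^*-I .\]
This operator has trace $1$. It is the usual linear estimator for a measurement in a random basis, as used in classical shadows \cite{HKP20}.

\subsection{Main test}

\begin{algorithm}[H]
\caption{Realignment Bell test}\label{algo:main}
Parameters: contractions $L_A:H_A\to\C^{D_A}$ and $L_B:H_B\to\C^{D_B}$, an even integer $q\geq2$, and $q$-designs of bases $(\mu,\{u_{x,a}\})$ in $\C^{D_A}$ and $(\nu,\{v_{y,b}\})$ in $\C^{D_B}$.
\begin{enumerate}
\item \textbf{Measurement:} on input $x$, Alice applies the POVM with elements $L_A^*u_{x,a}u_{x,a}^*L_A$ for $a\in[D_A]$, and $I-L_A^*L_A$ for an extra outcome $\perp$. Bob does the same with $L_B$ and $v_{y,b}$.
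\item \textbf{Reconstruction:} from the observed behavior $P$, form
\[T(P):=\sum_{x,y}\mu_x\nu_y\sum_{a,b\neq\perp}P(a,b|x,y)\;\widehat u_{x,a}\otimes\widehat v_{y,b}.\]
\item \textbf{Decision:} declare $P$ nonlocal if
\[\rn{T(P)}>25\,q^2\,(D_AD_B)^{1/q}\,\big(\tr T(P)\big)^{1-1/q}.\]
\end{enumerate}
\end{algorithm}

The test differs from the one in \cite{Pal12,CABV13} in two ways:
\begin{itemize}
\item The Khot--Vishnoi game detects the overlap with one maximally entangled state. We reconstruct the entire state, which lets us use every correlation between a Hermitian basis of Alice and one of Bob, whatever its sign.
\item A local strategy may decide when to answer $\perp$ after seeing its input. The exponent $1-1/q$ limits the gain from doing so to a power of $\log(1/p)$. For the overlap with a maximally entangled state, a bound of this kind is obtained from hypercontractivity in \cite{LFM26}.
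\end{itemize}

\section{Analysis of Algorithm \ref{algo:main}}\label{sec:analysis}

The analysis rests on the following two statements about a single party. The second is an analogue for random bases of the level-1 inequality for Boolean functions \cite{OD14}.

\begin{lemma}\label{lem:bounds}
Let $(\mu,\{u_{x,a}\})$ be a $q$-design of bases in $\C^D$.
\begin{enumerate}
\item For every $\tau\in\Herm(\C^D)$,
\[\sum_x\mu_x\sum_a\langle u_{x,a},\tau u_{x,a}\rangle\,\widehat u_{x,a}=\tau .\]
\item Let $f(a|x)\geq0$ satisfy $\sum_{a\in[D]}f(a|x)\leq1$ for all $x$, and let $X=\sum_x\mu_x\sum_af(a|x)\,\widehat u_{x,a}$. Then $\tr X\in[0,1]$ and
\[\|X\|_2\leq5\,q\,D^{1/q}\,(\tr X)^{1-1/q}.\]
\end{enumerate}
\end{lemma}

We deduce the two theorems from this lemma now, and prove it in the remainder of the section.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with $m=1$, and may assume that $c=\cc(\rho)$ is finite. Run Algorithm \ref{algo:main} on $\rho$ with the contractions that filter $\rho$ to $\sigma$. For $a,b\neq\perp$, the behavior is
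\[P(a,b|x,y)=p\cdot\tr\big[\sigma\,(u_{x,a}u_{x,a}^*\otimes v_{y,b}v_{y,b}^*)\big].\]
Applying item 1 of Lemma \ref{lem:bounds} to each tensor factor gives $T(P)=p\sigma$.

Now apply Fact \ref{fact:guess} to $P$. Let $X_\lambda$ and $Y_\lambda$ be the operators that item 2 associates with $f_\lambda$ and $g_\lambda$, after the outcome $\perp$ is omitted. With $\gamma:=2^{-c}p$, we obtain
\[\gamma\,\sigma=\sum_\lambda w_\lambda\,X_\lambda\otimes Y_\lambda,\qquad\gamma=\sum_\lambda w_\lambda\tr X_\lambda\tr Y_\lambda .\]
Therefore
\begin{align*}
\gamma\,\rn{\sigma}&\leq\sum_\lambda w_\lambda\|X_\lambda\|_2\|Y_\lambda\|_2&&(\text{by Proposition \ref{prop:norm}})\\
&\leq25q^2(D_AD_B)^{1/q}\sum_\lambda w_\lambda(\tr X_\lambda\tr Y_\lambda)^{1-1/q}&&(\text{by Lemma \ref{lem:bounds}})\\
&\leq25q^2(D_AD_B)^{1/q}\,\gamma^{1-1/q}&&(\text{Jensen's inequality}).
\end{align*}
With $c=0$, the same computation shows that the test never declares a local behavior nonlocal.

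Let $\ell=\ln(D_AD_B/\gamma)\geq0$, and choose the even integer $q$ with $\ell<q\leq\ell+2$. Then $\rn{\sigma}\leq25e(\ell+2)^2$. Substituting $\ell=\big(c+\log_2(D_AD_B/p)\big)\ln2$, and using $5\sqrt e\,\ln2<6$ and $2/\ln2<3$, we get
\[c\geq\frac{\rn{\sigma}^{1/2}}{6}-\log_2\frac{D_AD_B}{p}-3 .\]
For general $m$, the state $\rho^{\otimes m}$ filters to $\sigma^{\otimes m}$ with probability $p^m$, so the bound follows from item 2 of Proposition \ref{prop:norm}. If $\rn{\sigma}>1$, it is positive for large $m$. Applying this to a tensor power of $\rho$ proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:super}]
Take $\rho=\rho_\eta$ with $\eta$ from Proposition \ref{prop:local}. It is a mixture of PPT states, so it is PPT. Projecting Alice's space onto $\C^4$ filters it to $\sigma_0$ with probability $\eta$. By Theorem \ref{thm:main} and Proposition \ref{prop:example},
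\[\cc(\rho^{\otimes m})\geq\tfrac16(5/4)^{m/2}-m\log_2(16/\eta)-3.\qedhere\]
\end{proof}

\subsection{Preparation for the proof of Lemma \ref{lem:bounds}}

We need a standard moment bound for quadratic forms, which we derive from complex Gaussians.

\begin{proposition}\label{prop:moment}
Let $H\in\Herm(\C^D)$ satisfy $\tr H=0$ and $\|H\|_2=1$. For a uniformly random unit vector $u$ and an even integer $q\geq2$,
\[\E\big[(D\langle u,Hu\rangle)^q\big]\leq(2q)^q .\]
\end{proposition}

\begin{proof}
Let $g\in\C^D$ be a standard complex Gaussian vector and $Q=\langle g,Hg\rangle$. The direction $u=g/\|g\|$ is uniform and independent of $\|g\|$, and $\E\|g\|^{2q}\geq D^q$. So the left-hand side is at most $\E[Q^q]$.

Let $h_1,\ldots,h_D$ be the eigenvalues of $H$. They sum to zero, so $Q$ has the law of $\sum_ih_i(E_i-1)$ for independent exponential variables $E_i$ of mean $1$. For $|y|\leq1/2$ we have $-y-\ln(1-y)\leq y^2$. Hence for $s=\pm1/2$,
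\[\E\,e^{sQ}=\prod_i\frac{e^{-sh_i}}{1-sh_i}\leq e^{1/4}.\]
Since $(Q/2)^q/q!\leq\cosh(Q/2)$, we conclude that $\E[Q^q]\leq e^{1/4}\,2^q\,q!\leq(2q)^q$.
\end{proof}

\subsection{Analysis of the quantum value}

\begin{proof}[Proof of item 1 of Lemma \ref{lem:bounds}]
The second moment of the design is $(I+\swap)/(D(D+1))$. Hence
\[\sum_x\mu_x\sum_a\langle u_{x,a},\tau u_{x,a}\rangle\,u_{x,a}u_{x,a}^*=\frac{\tr(\tau)I+\tau}{D+1}.\]
Multiply by $D+1$ and subtract $\sum_x\mu_x\sum_a\langle u_{x,a},\tau u_{x,a}\rangle I=\tr(\tau)I$.
\end{proof}

\subsection{Analysis of the classical value}

\begin{proof}[Proof of item 2 of Lemma \ref{lem:bounds}]
Let $\alpha=\tr X=\sum_x\mu_x\sum_af(a|x)\in[0,1]$. Expectations below are over $x\sim\mu$ and a uniform $a\in[D]$, so $\E f=\alpha/D$. Fix $H$ as in Proposition \ref{prop:moment}, and let $Z=D\langle u_{x,a},Hu_{x,a}\rangle$. By the design property, $\E[Z^q]\leq(2q)^q$. Then
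\begin{align*}
\tr(HX)&=(D+1)\,\E[fZ]\\
&\leq2D\,\big(\E f^{q/(q-1)}\big)^{1-1/q}\,\big(\E Z^q\big)^{1/q}&&(\text{H\"older's inequality})\\
&\leq2D\,(\alpha/D)^{1-1/q}\cdot2q&&(\text{since }0\leq f\leq1).
\end{align*}
So the traceless part of $X$ has Hilbert--Schmidt norm at most $4qD^{1/q}\alpha^{1-1/q}$. The remaining part is $\alpha I/D$, whose norm is at most $\alpha\leq qD^{1/q}\alpha^{1-1/q}$.
\end{proof}

\section{Linear communication and entanglement annihilation}\label{sec:equiv}

As in \cite{AM23,PGQ24}, we allow maps whose outputs lie in a general cone. Let $K$ be a compact convex set of states or of probability vectors, and let $\cK$ be the cone that it generates. Let $K^{(k)}$ be the convex hull of the $k$-fold tensor products of elements of $K$. It generates a closed cone $\cK^{(k)}$. We call a linear map $\Phi:\Herm(\C^d)\to\operatorname{span}K$
\begin{itemize}
\item \emph{annihilating} if $\Phi^{\otimes k}(E)\in\cK^{(k)}$ for every $k$ and every $E\succeq0$ on $(\C^d)^{\otimes k}$;
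\item \emph{breaking} if it is a finite sum $\Phi(E)=\sum_\lambda\tr(\omega_\lambda E)\,v_\lambda$ with $\omega_\lambda\succeq0$ and $v_\lambda\in K$.
\end{itemize}
When $K$ is the set of all states and $\Phi$ is a channel, these are the usual notions. The proof of Theorem \ref{thm:equiv} uses three lemmas. The first follows the duality and twirling arguments of \cite{MRW16,AM23}, and is proved in Appendix \ref{ap:equiv}.

\begin{lemma}\label{lem:werner}
If some map $\Phi$ on $\Herm(\C^d)$ is annihilating and not breaking, then $d\geq2$ and $W_{d,t}$ is entanglement annihilating for some $t\in(1/d,1]$.
\end{lemma}

For finite sets $\mathcal Y$ and $\mathcal B$, let $K_{\mathrm{box}}$ be the set of probability vectors on $\mathcal Y\times\mathcal B$ with uniform marginal on $\mathcal Y$. A state $\rho$ and POVMs $\{B_{b|y}\}$ for Bob define a map into the span of $K_{\mathrm{box}}$ by
\[\Phi_{\rho,B}(E)(y,b):=\frac1{|\mathcal Y|}\tr\big[\rho\,(E\otimes B_{b|y})\big].\]

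\begin{lemma}\label{lem:box}
If $\cc^{\to}(\rho^{\otimes m})=O(m)$, then $\Phi_{\rho,B}$ is annihilating for every finite family $B$ of POVMs.
\end{lemma}

\begin{lemma}\label{lem:state}
Suppose that $\Phi_{\rho^{\otimes m},B}$ is breaking for every $m$ and every finite family $B$ of POVMs on $H_B^{\otimes m}$. Then $\Gamma(E):=\tr_B[(I\otimes E)\rho]$ is annihilating, where $K$ is the set of states on $H_A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
$(1)\Rightarrow(3)$. Every tensor power of $\rho$ satisfies the hypothesis of Lemma \ref{lem:box}, so all the maps $\Phi_{\rho^{\otimes m},B}$ are annihilating. If one of them is not breaking, we apply Lemma \ref{lem:werner} to it. Otherwise $\Gamma$ is annihilating by Lemma \ref{lem:state}. It is not breaking, since that would give a separable decomposition $\rho=\sum_\lambda v_\lambda\otimes\omega_\lambda$. So we apply Lemma \ref{lem:werner} to $\Gamma$.

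$(2)\Leftrightarrow(3)$. Lemma \ref{lem:werner} gives one direction. For the other, the Choi state of $W_{d,t}$ is the Werner state $\varrho_t=(I-t\swap)/(d^2-td)$. For $t>1/d$ we have $\tr(\swap\varrho_t)<0$, so $\varrho_t$ is entangled and $W_{d,t}$ is not entanglement breaking.

$(3)\Rightarrow(1)$. Choose $s\in(1/d,t)$, so that $\varrho_s$ is entangled. We have $W_{d,s}=\Delta\circ W_{d,t}$, where
\[\Delta(X)=\kappa X+(1-\kappa)\tr(X)\frac Id,\qquad\kappa=\frac{s(d-t)}{t(d-s)}<1 .\]
By Fact \ref{fact:polytope}, $\Delta$ maps all states into the convex hull of finitely many states $\omega_1,\ldots,\omega_N$. Suppose that Alice applies a POVM $\{A_a\}$ to $\varrho_s^{\otimes m}$. On outcome $a$, Bob's unnormalized state is
\[d^{-m}\,\Delta^{\otimes m}\big(W_{d,t}^{\otimes m}(A_a^T)\big)=\sum_{\lambda\in[N]^m}w_{a,\lambda}\;\omega_{\lambda_1}\otimes\cdots\otimes\omega_{\lambda_m}\]
for some $w_{a,\lambda}\geq0$, because $W_{d,t}^{\otimes m}(A_a^T)$ is fully separable. Taking traces shows that $w$ is a probability vector. Alice samples $(a,\lambda)$ from $w$, outputs $a$, and sends $\lambda$. Bob samples the outcome of his measurement on $\omega_{\lambda_1}\otimes\cdots\otimes\omega_{\lambda_m}$. This protocol is exact and uses $m\lceil\log_2N\rceil$ bits.
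\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tsp}]
An entangled state whose tensor powers are all local satisfies item 1 of Theorem \ref{thm:equiv}. So some $W=W_{d,t}$ with $t>1/d$ is entanglement annihilating. Following \cite{MRW16}, consider $W\otimes(\vartheta\circ W)$, where $\vartheta$ is the transpose. Its tensor powers send positive operators to partial transposes of fully separable operators, so it is tensor-stable positive. Let $\varrho_t'$ be the partial transpose of $\varrho_t$, which has the negative eigenvalue $(1-td)/(d^2-td)$. The normalized Choi matrix of our map is $\varrho_t\otimes\varrho_t'$, and its partial transpose is $\varrho_t'\otimes\varrho_t$. Neither is positive, so the map is non-trivial.
\end{proof}

\subsection{Preparation for the proofs of Lemmas \ref{lem:box} and \ref{lem:state}}

We will use the fact that a few random coordinates of a long random vector are close to a mixture of independent coordinates. We apply it to random vectors $Z=(Z_1,\ldots,Z_m)\in\Sigma^m$ of two kinds.
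\begin{enumerate}
\item[(i)] $\Sigma=\mathcal Y\times\mathcal B$ and $Z_j=(y_j,b_j)$, where $y_1,\ldots,y_m$ are independent and uniform. Each $b_j$ may depend on all of them. Here $K=K_{\mathrm{box}}$.
\item[(ii)] $Z$ lists the outcomes of a fixed POVM with outcome set $\Sigma$, applied to each system of an arbitrary $m$-partite state. Here $K$ is the set of outcome distributions of this POVM on one system.
\end{enumerate}
For $\bj=(j_1,\ldots,j_k)\in[m]^k$, let $Z_{\bj}=(Z_{j_1},\ldots,Z_{j_k})$ and
\[e_Z(\bj):=\dist\big(\law(Z_{\bj}),K^{(k)}\big)\in[0,1].\]

\begin{proposition}\label{prop:decouple}
Fix $k$ and $\Sigma$. There are positive numbers $\varepsilon_m\to0$ such that every $Z$ of kind (i) or (ii) satisfies $\E_{\bj}\,e_Z(\bj)\leq\varepsilon_m$, where $\bj$ is uniform in $[m]^k$.
\end{proposition}

The proof is the entropy argument used by Raghavendra and Tan \cite{RT12} and by Brand\~ao and Harrow \cite{BH13}. We give it in Appendix \ref{ap:equiv}.

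\subsection{Proof of Lemma \ref{lem:box}}

The point is that a grouping of $m$ copies into tuples has about $m\log m$ bits of entropy, so a message of $O(m)$ bits says little about a typical tuple.

\begin{proof}
Let $c$ be an integer with $\cc^{\to}(\rho^{\otimes m})\leq cm$ for all large $m$, and write $\Phi=\Phi_{\rho,B}$. Fix $k$ and $E\succeq0$ on $H_A^{\otimes k}$, scaled so that $E\preceq I$. For $m=kN$, consider the following measurements on $\rho^{\otimes m}$.

Alice's input is a permutation $\pi$ of $[m]$, read as a list of $k$-tuples $\bj_1,\ldots,\bj_N$. She measures $\{E,I-E\}$ on each tuple, and sets $a_i=1$ if the $i$-th outcome is $E$. Bob's input is $y\in\mathcal Y^m$. He applies $\{B_{b|y_j}\}_b$ to copy $j$ and obtains $b_j$. Take both inputs uniform, and let $Z_j=(y_j,b_j)$. For every $\pi$ and $i$,
\[\Pr[a_i=1,\ Z_{\bj_i}=z\mid\pi]=\Phi^{\otimes k}(E)(z).\]

Take a one-way protocol for this behavior with shared randomness $\lambda$ and at most $2^{cm}$ messages. Alice's outputs and her message $M(\lambda,\pi)$ are functions of $(\lambda,\pi)$. Running Bob's side with a fixed $\lambda$, a fixed message $M$ and a uniform $y$ gives a random vector $Z^{\lambda,M}$ of kind (i). Write $e_{\lambda,M}$ for its function $e_Z$. Then
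\[\Phi^{\otimes k}(E)=\E_{\lambda,\pi,i}\Big[\mathbf 1\{a_i=1\}\cdot\law\big(Z^{\lambda,M(\lambda,\pi)}_{\bj_i}\big)\Big],\]
where $i$ is uniform in $[N]$. Since $\cK^{(k)}$ is a convex cone,
\begin{equation}\label{eq:dist}
\dist\big(\Phi^{\otimes k}(E),\cK^{(k)}\big)\leq\E_{\lambda,\pi}\Big[\frac1N\sum_{i}e_{\lambda,M(\lambda,\pi)}(\bj_i)\Big].
\end{equation}

Let $\theta=\ln(1/\varepsilon_m)$, which is positive for large $m$. Fix $\lambda$ and $M$. By Proposition \ref{prop:decouple} and convexity of the exponential, a uniform $\bj\in[m]^k$ satisfies $\E\exp(\theta e_{\lambda,M}(\bj))\leq1+e^\theta\varepsilon_m=2$. A uniform permutation has density at most $m^m/m!\leq e^m$ with respect to $m$ independent uniform indices. Hence
\[\E_\pi\exp\Big(\theta\sum_ie_{\lambda,M}(\bj_i)\Big)\leq e^m\,2^N .\]
Summing over all messages bounds the same expectation with $M=M(\lambda,\pi)$ by $2^{cm}e^m2^N$. By Jensen's inequality, the right-hand side of \eqref{eq:dist} is at most
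\[\frac{cm+m+N}{\theta N}=\frac{ck+k+1}{\theta}.\]
This tends to $0$ as $N\to\infty$. The cone $\cK^{(k)}$ is closed, so it contains $\Phi^{\otimes k}(E)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:state}}

\begin{proof}
Fix $k$ and $0\preceq E\preceq I$ on $H_B^{\otimes k}$. Let Bob's input be a tuple $\bj\in[m]^k$ of distinct indices, on which he measures $\{E,I-E\}$. By hypothesis, the associated map is breaking. So there are states $\omega_\lambda$ on $H_A^{\otimes m}$, a probability vector $w$, and numbers $r_\lambda(\bj)\in[0,1]$ such that Alice's unnormalized state on outcome $E$ is $\sum_\lambda w_\lambda r_\lambda(\bj)\,\omega_\lambda$. Let $\omega_{\lambda,\bj}$ be the marginal of $\omega_\lambda$ on the systems in $\bj$. Then for every such $\bj$,
\[\Gamma^{\otimes k}(E)=\sum_\lambda w_\lambda\,r_\lambda(\bj)\,\omega_{\lambda,\bj}.\]

Choose an informationally complete POVM on $H_A$, and let $\mathcal M$ be the injective linear map that sends an operator to its outcome vector. Measuring each system of $\omega_\lambda$ gives a random vector of kind (ii), whose coordinates in $\bj$ have law $\mathcal M^{\otimes k}(\omega_{\lambda,\bj})$. For large $m$, at least half of the tuples in $[m]^k$ have distinct entries. Averaging over these and applying Proposition \ref{prop:decouple}, we find that $\mathcal M^{\otimes k}(\Gamma^{\otimes k}(E))$ is within $2\varepsilon_m$ of the image under $\mathcal M^{\otimes k}$ of the fully separable operators. This image is closed, and $m$ is arbitrary. Since $\mathcal M^{\otimes k}$ is injective, $\Gamma^{\otimes k}(E)$ is fully separable.
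\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:local}}\label{ap:local}

\begin{proof}
Let $\bar\omega=I/4^k$, and let $S$ be the set of states $\tau$ on $(\C^4)^{\otimes k}$ with $\tau\succeq5^{-k}\bar\omega$. By Fact \ref{fact:polytope}, $S$ lies in the convex hull of states $\omega_1,\ldots,\omega_N$. The state $\bar\omega$ is in the relative interior of this hull, so $\bar\omega=\sum_\lambda\pi_\lambda\omega_\lambda$ for a probability vector $\pi$ with positive entries. Choose $\eta>0$ such that
\[\theta:=1-(1-\eta)^k\leq\min_\lambda\pi_\lambda .\]

Write $\rho_\eta^{\otimes k}=(1-\theta)(ee^*)^{\otimes k}\otimes\bar\omega+\theta\rho'$. The state $\rho'$ is a mixture of tensor products of the states $\sigma_0$ and $ee^*\otimes I/4$. Each of these two states $\xi$ has marginals $\xi_A$ and $I/4$, and satisfies $\xi\succeq\frac15\,\xi_A\otimes I/4$. Hence $\rho'_B=\bar\omega$ and $\rho'\succeq5^{-k}\rho'_A\otimes\bar\omega$.

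Let $\{A_a\}$ be any POVM of Alice. The operators $\tau_a=\tr_A[(A_a\otimes I)\rho']$ are nonnegative multiples of elements of $S$, and they sum to $\bar\omega$. So $\tau_a=\sum_\lambda w_{a,\lambda}\omega_\lambda$, where the $w_{a,\lambda}$ are nonnegative and sum to $1$ over all $a$ and $\lambda$. Put $t_a=\langle e^{\otimes k},A_ae^{\otimes k}\rangle$ and define $f$ by
\[\pi_\lambda f(a|\lambda):=\theta\,w_{a,\lambda}+t_a\Big(\pi_\lambda-\theta\sum_{a'}w_{a',\lambda}\Big).\]
By the choice of $\theta$, each $f(\cdot|\lambda)$ is a probability distribution. Furthermore,
\[\sum_\lambda\pi_\lambda f(a|\lambda)\,\omega_\lambda=\theta\,\tau_a+(1-\theta)\,t_a\,\bar\omega=\tr_A\big[(A_a\otimes I)\rho_\eta^{\otimes k}\big].\]
This gives a local model: the parties share $\lambda\sim\pi$, Alice answers according to $f$, and Bob simulates his measurement on $\omega_\lambda$.
\end{proof}

\section{Missing proofs for Section \ref{sec:equiv}}\label{ap:equiv}

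\begin{proof}[Proof of Lemma \ref{lem:werner}]
The breaking maps form a closed convex cone. By the separation theorem, there is a linear map $\Psi:\operatorname{span}K\to\Herm(\C^d)$ such that $\Tr(\Psi\circ\Phi)<0$, while $\Tr(\Psi\circ\Phi')\geq0$ for every breaking $\Phi'$. Taking $\Phi'(E)=\tr(\omega E)v$ shows that $\Psi(v)\succeq0$ for every $v\in K$. Therefore all tensor powers of $\Theta=\Psi\circ\Phi$ send positive operators to fully separable ones.

Average over a Haar-random unitary $U$ to get
\[\bar\Theta(X)=\E_U\,U^*\,\Theta(UXU^*)\,U .\]
The map $\bar\Theta^{\otimes k}$ is an average of conjugates of $\Theta^{\otimes k}$ by product unitaries, so it also sends positive operators to fully separable ones. Also, $\Tr\bar\Theta=\Tr\Theta<0$. A positive map on $\Herm(\C)$ has nonnegative trace, so $d\geq2$.

By unitary covariance, $\bar\Theta(X)=\alpha\tr(X)I-\delta X$ for real $\alpha$ and $\delta$. Positivity on a rank-one projection gives $\alpha\geq0$ and $\alpha\geq\delta$. The trace condition reads $\alpha d-\delta d^2<0$. Hence $\alpha\geq\delta>0$, and $t=\delta/\alpha$ lies in $(1/d,1]$. Finally, $W_{d,t}$ is a positive multiple of $\bar\Theta$ followed by the transpose, and transposition preserves full separability.
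\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decouple}]
We may assume $|\Sigma|\geq2$. Let $r=\lceil\sqrt m\,\rceil$, let $J_1,J_2,\ldots$ be independent uniform indices, and define
\[h_s:=\E_J\,H\big(Z_{J_{s+1}}\mid Z_{J_1},\ldots,Z_{J_s}\big).\]
The sequence $h_s$ is non-increasing and lies in $[0,\ln|\Sigma|]$. So some $s<r$ has $h_s-h_{s+k}\leq k\ln|\Sigma|/r$.

Let $C=(Z_{J_1},\ldots,Z_{J_s})$ and $\bj=(J_{s+1},\ldots,J_{s+k})$. By the chain rule, the expected relative entropy of $\law(Z_{\bj}\mid C)$ with respect to the product of its marginals is
\[kh_s-\sum_{i=0}^{k-1}h_{s+i}\leq\frac{k^2\ln|\Sigma|}{r}.\]
By Pinsker's inequality, the expected distance between these two laws is at most $k\sqrt{\ln|\Sigma|/(2r)}$.

Next fix $J_1,\ldots,J_s$. We bound the expected distance from $\law(Z_j\mid C)$ to $K$ for a uniform $j$. For kind (i), this distance is at most the distance from $\law(y_j\mid C)$ to the uniform law. Since the $y_j$ are independent,
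\[\sum_jI(y_j;C)\leq H(C)\leq r\ln|\Sigma| .\]
Pinsker's inequality then gives the bound $\sqrt{r\ln|\Sigma|/(2m)}$. For kind (ii), the distance is zero unless $j\in\{J_1,\ldots,J_s\}$, because measuring other systems leaves system $j$ in a quantum state. This gives the bound $r/m$.

Replace each of the $k$ marginals by a nearest point of $K$. This shows that the expected distance from $\law(Z_{\bj}\mid C)$ to $K^{(k)}$ is at most
\[\varepsilon_m:=k\left(\sqrt{\frac{\ln|\Sigma|}{2r}}+\sqrt{\frac{r\ln|\Sigma|}{2m}}+\frac rm\right),\]
which tends to $0$. Since $K^{(k)}$ is convex, the same bound holds for the unconditional law of $Z_{\bj}$.
\end{proof}

\end{document}
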